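\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Dispersion generalized Benjamin-Ono equations by duality]
{An elementary proof of well-posedness for dispersion generalized Benjamin-Ono equations on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schippa's theorem that the periodic Benjamin-Ono equation with dispersion $\partial_xD_x^a$, $1<a<2$, is locally well-posed in $H^s$ for $s\geq 0$, $s>3/2-a$, and globally well-posed in $L^2$ for $a>3/2$. Everything is deduced from one estimate for the linearized equation, which is proved by duality, two integrations by parts in time and the Cauchy-Schwarz inequality. The proof also shows that the flow is Lipschitz on data with a common mean.
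\end{abstract}

\maketitle

\section{Introduction}

We study real-valued solutions of the Cauchy problem
\begin{equation}\label{eq:main}
\left\{\begin{array}{rl}
\partial_tu+\partial_xD_x^au&=u\partial_xu,\qquad (t,x)\in\R\times\T,\\
u(0)&=u_0\in H^s(\T),
\end{array}\right.
\end{equation}
with $\T=\R/2\pi\Z$, $D_x=|\partial_x|$ and $1<a<2$. Local well-posedness in $H^s$ has the same meaning as in \cite{Schippa}: solutions with smooth data exist up to a time $T$ depending continuously on $\|u_0\|_{H^s}$, and the solution map extends continuously from $H^s$ to $C([0,T],H^s)$. Well-posedness is global if $T$ can be taken arbitrarily large.

The endpoints of the family are well understood. For the periodic Benjamin-Ono equation ($a=1$), well-posedness in $L^2$ is due to Molinet \cite{Molinet}, and for the Korteweg-de Vries equation ($a=2$) to Bourgain \cite{Bourgain}. Babin-Ilyin-Titi \cite{BIT} reproved the latter result by repeated integration by parts in time. Complete integrability yields the sharp results in both cases \cite{GKT,KappelerTopalov}.

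For $1<a<2$ on the real line, Herr-Ionescu-Kenig-Koch \cite{HIKK} reached $L^2$ with a frequency dependent gauge transform, and Ai-Liu \cite{AiLiu} went below $L^2$. Molinet-Zhu \cite{MolinetZhu} recently obtained unconditional uniqueness in $L^2(\R)$ for $a>55/38$.

On the circle, Herr \cite{Herr} showed that direct iteration of Duhamel's formula fails. Molinet-Vento \cite{MolinetVento} proved well-posedness for $s\geq1-a/2$, and Schippa \cite{Schippa} lowered the threshold to the one stated below. For $a>3/2$, Shin \cite{Shin} later obtained all $s>(1-a)/2$ by combining normal forms with a contraction in modified Bourgain spaces. For $a\leq3/2$ we know of no proof of Schippa's result other than the original one.

\begin{theorem}\label{thm:main}
Let $1<a<2$, $s\geq0$ and $s>3/2-a$. Then \eqref{eq:main} is locally well-posed in $H^s(\T)$. More precisely, there is a continuous function $T(R)>0$ such that the solution map is continuous from $\{\|u_0\|_{H^s}\leq R\}$ to $C([0,T(R)],H^s)$, and for data $u_0,v_0$ in this ball with the same mean,
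\begin{equation}\label{eq:Lip}
\sup_{0\leq t\leq T(R)}\|u(t)-v(t)\|_{H^s}\leq2\|u_0-v_0\|_{H^s}.
\end{equation}
If $3/2<a<2$, then \eqref{eq:main} is globally well-posed in $L^2(\T)$.
\end{theorem}

\begin{remark}
The well-posedness assertions contain \cite[Theorem~1.1]{Schippa}, where Lipschitz dependence is obtained only in the weaker norm $H^{-1/2}$. Lipschitz dependence in $H^s$ for data of mean zero is known for $a=1$ from \cite{Molinet} and for $a>3/2$ from \cite{Shin}. We have not found it in the literature for $1<a\leq3/2$. Our argument does not reach the negative exponents of \cite{Shin}.
\end{remark}

The proof in \cite{Schippa} uses short time Fourier restriction spaces and $L^4$, $L^6$ and bilinear Strichartz estimates. It requires three sets of estimates, for solutions and for differences at two regularities, followed by a Bona-Smith approximation. None of this is needed here. We prove a single estimate: if $u$ is a smooth solution of mean zero, then solutions of mean zero to the linearized equation
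\begin{equation}\label{eq:lin}
\partial_tw+\partial_xD_x^aw=\partial_x(uw)
\end{equation}
satisfy
\begin{equation}\label{eq:key}
\|w\|_{C([0,T],H^s)}\leq2\|w(0)\|_{H^s}
\end{equation}
for a time $T$ depending only on a bound for $u$ in $H^s$. Taking $w=\partial_xu$ gives persistence of regularity. Integrating along segments of initial data gives both the a priori bound and \eqref{eq:Lip}.

To prove \eqref{eq:key} we pair $w$ with a test function $y$. This function is transported by the low frequencies of $u$ through an equation which does not increase its $H^{-s}$-norm. The derivative of the pairing is cubic, and one integration by parts in time makes it quartic. The terms losing derivatives cancel, because the high frequencies of $u$ and $y$ are transported by the same field. What remains obeys one pointwise multiplier bound, and a second integration by parts makes it summable.

Several ingredients come from earlier work. Integration by parts in time is the normal form method \cite{Shatah,BIT}. It appears as a correction of the energy in \cite{CKSTT}, and for \eqref{eq:main} in \cite{Schippa}. Cancellations between the resulting multipliers are also central in \cite{Shin}. Comparing the linearized equation with a paradifferential flow follows Ifrim-Tataru \cite{IfrimTataru} and Ai-Liu \cite{AiLiu}. Our second integration by parts replaces the refined Strichartz estimates of Koch-Tzvetkov \cite{KochTzvetkov} and their bilinear version by Molinet-Tanaka \cite{MolinetTanaka}. It rests on the same principle, that a solution is nearly free on time intervals depending on the frequency. The norm \eqref{eq:Z} is a variant of the $L^\infty_tH^s\cap X^{s-1,1}$-norm used in \cite{MolinetVento,MolinetTanaka}. The simplification comes from combining these ideas with the choice of test function described above.

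Section~\ref{sec:notation} fixes notation and recalls the classical theory of smooth solutions, which is the only result on \eqref{eq:main} that we use without proof. Section~\ref{sec:multi} estimates two sums over frequencies, and Section~\ref{sec:short} applies them to time dependent forms. Section~\ref{sec:energy} contains the proof of \eqref{eq:key}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:conclusion}.

\section{Notation and function spaces}\label{sec:notation}

Throughout, $1<a<2$, $s\geq 0$ and
\[
\varepsilon=s+a-\tfrac32>0,\qquad\theta=\frac{a-1}{a+1}\in(0,1).
\]
Implicit constants may depend on $a$ and $s$. We use the normalizations
\[
\hat f(\xi)=\frac1{2\pi}\int_\T f(x)e^{-ix\xi}\,dx,\qquad
\|f\|_{H^\sigma}^2=\sum_{\xi\in\Z}\max(1,|\xi|)^{2\sigma}|\hat f(\xi)|^2,
\]
and abbreviate $C([0,T],H^\sigma)$ to $C_TH^\sigma$. A function is called smooth if it belongs to $C_TH^k$ for every $k$. Until the last step of Section~\ref{sec:conclusion} all functions have mean zero, so frequencies lie in $\Z_*=\Z\setminus\{0\}$.

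Let $\varphi(\xi)=\xi|\xi|^a$ and $\cL=\partial_t+i\varphi(\xi)$. Equations \eqref{eq:main} and \eqref{eq:lin} become
\begin{equation}\label{eq:Fourier}
\cL\hat u(\xi)=\frac{i\xi}2\sum_\eta\hat u(\xi-\eta)\hat u(\eta),\qquad
\cL\hat w(\xi)=i\xi\sum_\eta\hat u(\xi-\eta)\hat w(\eta).
\end{equation}
If the Fourier coefficients of $f$ are $C^1$ on $[0,T]$, we put
\begin{equation}\label{eq:Z}
f^*(t,\xi)=|\hat f(t,\xi)|+|\xi|^{-a}|\cL\hat f(t,\xi)|,\qquad
\|f\|_{Z^\sigma}=\sup_{0\leq t\leq T}\big\||\xi|^\sigma f^*(t,\xi)\big\|_{\ell^2_\xi}.
\end{equation}

For $n\in\{3,4\}$ let $\Gamma_n=\{(\xi_1,\dots,\xi_n)\in\Z_*^n:\xi_1+\dots+\xi_n=0\}$. We write $N_1\geq\dots\geq N_n$ for the numbers $|\xi_j|$ in decreasing order, and $\Omega=\varphi(\xi_1)+\dots+\varphi(\xi_n)$ for the resonance function. On $\Gamma_n$,
\begin{equation}\label{eq:weight}
\frac{|\xi_n|^s}{|\xi_1|^s\cdots|\xi_{n-1}|^s}\lesssim N_3^{-s}.
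\end{equation}
Indeed, the largest of $|\xi_1|,\dots,|\xi_{n-1}|$ is at least $|\xi_n|/3$, and the second largest is at least $N_3$.

The classical energy method \cite{BonaSmith,ABFS}, which does not use dispersion, gives the following.

\begin{proposition}\label{prop:classical}
For each $R_0>0$ there is $\delta>0$ with the following property. If $u_0$ is real and smooth and $\|u_0\|_{H^2}\leq R_0$, then \eqref{eq:main} has a unique smooth solution on $[0,\delta]$, and $\|u\|_{C_\delta H^k}\leq C(k,R_0)\|u_0\|_{H^k}$ for all integers $k\geq2$. The mean and the $L^2$-norm are conserved.
\end{proposition}

We also note that if $z,w$ are real and smooth and $\partial_tw+\partial_xD_x^aw=\partial_x(zw)$, then Leibniz' rule and one integration by parts give
\begin{equation}\label{eq:classical}
\frac d{dt}\|w\|_{H^k}^2\leq C_k\|z\|_{H^{k+2}}\|w\|_{H^k}^2\qquad(k=0,1,2,\dots).
\end{equation}

\section{Resonance and multilinear estimates}\label{sec:multi}

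The following lower bounds are known, cf.\ \cite[Section~2]{Shin}. One identity proves both.

\begin{lemma}\label{lem:resonance}
Let $\xi_1,\dots,\xi_4$ be real numbers with sum zero, not all zero. Set $p=\xi_1+\xi_2$, $q=\xi_1+\xi_3$ and $r=\xi_1+\xi_4$. Then
\begin{equation}\label{eq:res4}
|\Omega|\gtrsim N_1^{a-2}|pqr|.
\end{equation}
In particular, for $\xi_4=0$,
\begin{equation}\label{eq:res3}
|\varphi(\xi_1)+\varphi(\xi_2)+\varphi(\xi_3)|\gtrsim N_1^{a-2}|\xi_1\xi_2\xi_3|.
\end{equation}
\end{lemma}

\begin{proof}
Assume $pqr\neq0$. The numbers $(\pm p\pm q\pm r)/2$ with an even number of minus signs are $\xi_1,\dots,\xi_4$, and the others are their negatives. Since $\varphi$ is odd and $\varphi''$ is locally absolutely continuous, integrating three times gives
\[
2\Omega=pqr\int_{[-1/2,1/2]^3}\varphi'''(\alpha p+\beta q+\gamma r)\,d\alpha\,d\beta\,d\gamma.
\]
By convexity $|\alpha p+\beta q+\gamma r|\leq N_1$. For $0<|\xi|\leq N_1$ we have $\varphi'''(\xi)=(a+1)a(a-1)|\xi|^{a-2}\gtrsim N_1^{a-2}$, and \eqref{eq:res4} follows.
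\end{proof}

\begin{lemma}\label{lem:sums}
Let $\gamma>0$, and let $g_j\in\ell^2(\Z_*)$ be non-negative. Then
\begin{align}
\sum_{\Gamma_3}N_3^{-1/2-\gamma}\prod_{j=1}^3g_j(\xi_j)&\lesssim_\gamma\prod_{j=1}^3\|g_j\|_{\ell^2},\label{eq:sum3}\\
\sum_{\Gamma_4}\frac{N_3^{1/2-\gamma}}{N_4\,(1+|\Omega|/N_1^a)}\prod_{j=1}^4g_j(\xi_j)&\lesssim_\gamma\prod_{j=1}^4\|g_j\|_{\ell^2}.\label{eq:sum4}
\end{align}
\end{lemma}

\begin{proof}
Both kernels are symmetric, so we may restrict the sums to $|\xi_j|=N_j$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
\|g_i*g_j\|_{\ell^\infty}\leq\|g_i\|_{\ell^2}\|g_j\|_{\ell^2},\qquad
\sum_{\xi \in \Z_*}|\xi|^{-1/2-\gamma}g_j(\xi)\lesssim_\gamma\|g_j\|_{\ell^2}.
\end{equation}
This gives \eqref{eq:sum3}.

Let $K$ be the kernel in \eqref{eq:sum4}. By \eqref{eq:res4}, $|\Omega|/N_1^a\gtrsim|pqr|/N_1^2$. Since $p=-\xi_3-\xi_4$ and $q=-\xi_2-\xi_4$, we have
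\[
N_3-N_4\leq|p|\leq2N_3,\quad|q|\geq\max(N_1-N_3,N_2-N_4),\quad|r|\geq N_1-N_4.
\]
Note also that $N_2\geq N_1/3$.

\emph{Case A: $N_4\leq N_3/2$.} Then $|p|\gtrsim N_3$ and $|q|,|r|\gtrsim N_1$. Hence $K\lesssim|\xi_3|^{-1/2-\gamma}|\xi_4|^{-1}$, and \eqref{eq:CS} applies.

\emph{Case B: $N_4>N_3/2$.} Let $d=\min(|p|,|q|,|r|)\leq2N_3$. We claim that
\[
|pqr|/N_1^2\gtrsim d^2/N_3.
\]
If $N_3\leq N_1/2$, this holds because $|q|,|r|\geq N_1/2$ and $|p|\geq d\geq d^2/(2N_3)$. If $N_3>N_1/2$, it holds because $p+q+r=2\xi_1$, so that one of $|p|,|q|,|r|$ is at least $2N_1/3$. Consequently
\[
K\lesssim\frac{N_3^{1/2-\gamma}}{N_3+d^2}\lesssim\frac{N_3^{-\gamma}}{1+d}\lesssim(1+d)^{-1-\gamma}.
\]
The part of the sum where $d=|p|$ is therefore bounded by a multiple of
\[
\sum_{p\in\Z}(1+|p|)^{-1-\gamma}(g_1*g_2)(p)\,(g_3*g_4)(-p)\lesssim_\gamma\prod_{j=1}^4\|g_j\|_{\ell^2}.
\]
For $d=|q|$ or $d=|r|$, pair $g_1$ with $g_3$ or $g_4$ instead.
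\end{proof}

\section{Short time multilinear estimates}\label{sec:short}

In this section $0<T\leq1$. Given $f_1,\dots,f_n$ and a point of $\Gamma_n$, we write
\[
\Pi(t)=\prod_{j=1}^n\hat f_j(t,\xi_j),\qquad\Pi^*(t)=\prod_{j=1}^nf_j^*(t,\xi_j).
\]
The first proposition will control the boundary term and the remainder in the energy estimate. The second bounds the $Z^{\pm s}$-norms of solutions.

\begin{proposition}\label{prop:forms}
For $n=3$ and $n=4$, respectively,
\begin{align}
\sum_{\Gamma_3}\frac{N_1^{1-a}}{N_3}\,|\Pi(T)-\Pi(0)|&\lesssim T^\theta\|f_1\|_{Z^s}\|f_2\|_{Z^s}\|f_3\|_{Z^{-s}},\label{eq:form3}\\
\sum_{\Gamma_4}\frac{N_3^{2-a}}{N_4}\,\Big|\int_0^T\Pi\,dt\Big|&\lesssim T^\theta\|f_1\|_{Z^s}\|f_2\|_{Z^s}\|f_3\|_{Z^s}\|f_4\|_{Z^{-s}}.\label{eq:form4}
\end{align}
\end{proposition}

\begin{proof}
Fix a point of $\Gamma_n$ and set
\[
A=\Pi^*(0)+\Pi^*(T)+\frac1T\int_0^T\Pi^*\,dt.
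\]
By the product rule and \eqref{eq:Z},
\begin{equation}\label{eq:ODE}
|\Pi|\leq\Pi^*,\qquad|\partial_t\Pi+i\Omega\Pi|\lesssim N_1^a\,\Pi^*.
\end{equation}
Since $|\Omega|\lesssim N_1^{a+1}$, it follows that
\begin{equation}\label{eq:increment}
|\Pi(T)-\Pi(0)|\lesssim\min(1,TN_1^{a+1})A\leq T^\theta N_1^{a-1}A.
\end{equation}
Integrating \eqref{eq:ODE} in time gives $|\int_0^T\Pi\,dt|\leq TA$ and
\[
|\Omega|\,\Big|\int_0^T\Pi\,dt\Big|\lesssim|\Pi(T)-\Pi(0)|+TN_1^aA\lesssim T^\theta N_1^aA.
\]
Together these yield
\begin{equation}\label{eq:average}
\Big|\int_0^T\Pi\,dt\Big|\lesssim\frac{T^\theta A}{1+|\Omega|/N_1^a}.
\end{equation}

Now let $g_j=|\xi|^sf_j^*$ for $j<n$, and $g_n=|\xi|^{-s}f_n^*$. By \eqref{eq:weight},
\[
\Pi^*(t)\lesssim N_3^{-s}\prod_{j=1}^ng_j(t,\xi_j).
\]
We insert this in $A$ and sum over the frequencies at each fixed time. Then \eqref{eq:form3} follows from \eqref{eq:increment} and \eqref{eq:sum3} with $\gamma=1/2$. Since $2-a-s=1/2-\varepsilon$, \eqref{eq:form4} follows from \eqref{eq:average} and \eqref{eq:sum4} with $\gamma=\varepsilon$.
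\end{proof}

\begin{proposition}\label{prop:Z}
Let $\sigma=s$ or $\sigma=-s$, and let $\|u\|_{C_TH^s}\leq R$. If
\[
|\cL\hat f(\xi)|\lesssim|\xi|\sum_\eta|\hat u(\xi-\eta)||\hat f(\eta)|
\]
on $[0,T]$, then $\|f\|_{Z^\sigma}\lesssim(1+R)\sup_{0\leq t\leq T}\|f(t)\|_{H^\sigma}$.
\end{proposition}

\begin{proof}
Consider $(-\xi,\xi-\eta,\eta)\in\Gamma_3$. For either sign of $\sigma$, \eqref{eq:weight} gives
\[
|\xi|^{1-a}\,\frac{|\xi|^\sigma}{|\xi-\eta|^s|\eta|^\sigma}\lesssim N_3^{1-a-s}=N_3^{-1/2-\varepsilon}.
\]
By duality and \eqref{eq:sum3}, $\||\xi|^{\sigma-a}\cL\hat f\|_{\ell^2}\lesssim R\|f\|_{H^\sigma}$ at each time.
\end{proof}

\section{Energy estimates}\label{sec:energy}

We now prove the estimate for the linearized equation.

\begin{proposition}\label{prop:lin}
There is $c=c(a,s)\in(0,1]$ such that the following holds with $\tau(R)=c(1+R)^{-6/\theta}$. Let $u$ and $w$ be real smooth solutions of \eqref{eq:main} and \eqref{eq:lin} on $[0,T]$, both of mean zero. If $\|u\|_{C_TH^s}\leq R$ and $T\leq\tau(R)$, then
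\[
\|w\|_{C_TH^s}\leq2\|w(0)\|_{H^s}.
\]
\end{proposition}

We begin with the test function. Define
\[
\chi(\rho)=\begin{cases}\rho^{s+1/2},&1/2\leq\rho\leq2,\\0,&\text{otherwise},\end{cases}
\qquad\text{so that}\qquad|1-\chi(\rho)|\lesssim\min(1,|1-\rho|),
\]
and consider the system
\begin{equation}\label{eq:y}
\cL\hat y(\xi)=i\sum_{\eta\in\Z_*}\eta\,\chi(\xi/\eta)\,\hat u(\xi-\eta)\hat y(\eta),\qquad\xi\in\Z_*.
\end{equation}
With $\chi$ replaced by $1$, this would be the adjoint of \eqref{eq:lin}. The cutoff keeps only the transport part, and the exponent $s+1/2$ makes that part skew-adjoint in $H^{-s}$.

\begin{lemma}\label{lem:test}
Let $u$ be real and smooth on $[0,T]$. For every $y_T\in H^{-s}$ of mean zero, \eqref{eq:y} has a solution with $\hat y(\cdot,\xi)\in C^1([0,T])$, $y(T)=y_T$ and $\|y(t)\|_{H^{-s}}\leq\|y_T\|_{H^{-s}}$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
For $Y(\xi)=|\xi|^{-s}\hat y(\xi)$ the system reads $\partial_tY=-i\varphi Y+iHY$, where
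\[
H(\xi,\eta)=\operatorname{sgn}(\xi)\,|\xi\eta|^{1/2}\,1_{[1/2,2]}(\xi/\eta)\,\hat u(\xi-\eta).
\]
This matrix is Hermitian because $u$ is real. Restrict the system and the final datum to $0<|\xi|,|\eta|\leq J$. The resulting linear ODE has a solution $Y_J$ with constant $\ell^2$-norm, at most $\|y_T\|_{H^{-s}}$.

For fixed $\xi$ and $J\geq2|\xi|$, the equation for $Y_J(\xi)$ is the untruncated one, and it involves only $|\eta|\leq2|\xi|$. Hence $Y_J(\cdot,\xi)$ is bounded in $C^1([0,T])$ as $J\to\infty$. By the Arzel\`a-Ascoli theorem and a diagonal argument, a subsequence converges uniformly in $t$ for each $\xi$. The limit solves the system, and Fatou's lemma gives the bound.
\end{proof}

Next we introduce the multipliers. For real $\eta,\zeta$ with $\eta\zeta(\eta+\zeta)\neq0$ set
\[
\omega(\eta,\zeta)=\varphi(\eta)+\varphi(\zeta)-\varphi(\eta+\zeta),\qquad
b(\eta,\zeta)=\frac{\zeta\,(1-\chi(-\eta/\zeta))}{\omega(\eta,\zeta)},
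\]
and put $b(\eta,\zeta)=0$ otherwise. On $\Gamma_4$ define
\begin{equation}\label{eq:M}
\begin{split}
M={}&-(\xi_3+\xi_4)\,b(\xi_3,\xi_4)+\sum_{j=1}^2(\xi_j+\xi_3)\,b(\xi_j+\xi_3,\xi_4)\\
&+\sum_{j=1}^2\xi_4\,\chi\Big(1+\frac{\xi_j}{\xi_4}\Big)\,b(\xi_3,\xi_j+\xi_4).
\end{split}
\end{equation}

\begin{lemma}\label{lem:multiplier}
We have $|b(\xi_2,\xi_3)|\lesssim N_1^{1-a}/N_3$ on $\Gamma_3$, and $|M|\lesssim N_3^{2-a}/N_4$ on $\Gamma_4$.
\end{lemma}

\begin{proof}
Let $N=\max(|\eta|,|\zeta|,|\eta+\zeta|)$. The numerator of $b$ is $O(\min(|\zeta|,|\eta+\zeta|))$, and $\max(|\zeta|,|\eta+\zeta|)\geq N/2$. Thus \eqref{eq:res3} gives
\begin{equation}\label{eq:b}
|b(\eta,\zeta)|\lesssim\frac{N^{1-a}}{|\eta|}\leq\frac{|\zeta|^{1-a}}{|\eta|},
\end{equation}
which implies the first claim. In the region $|\zeta|\geq9|\eta|>0$ we have $b=\zeta/\omega$, $|\omega|\gtrsim|\eta||\zeta|^a$ and $|\partial_\zeta\omega|=|\varphi'(\zeta)-\varphi'(\eta+\zeta)|\lesssim|\eta||\zeta|^{a-1}$. Therefore
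\begin{equation}\label{eq:db}
|\partial_\zeta b(\eta,\zeta)|\lesssim\frac{|\zeta|^{-a}}{|\eta|}\qquad(|\zeta|\geq9|\eta|>0).
\end{equation}

Since $M$ is symmetric in $\xi_1,\xi_2$, we may assume $|\xi_2|\leq|\xi_1|$. We show that
\begin{equation}\label{eq:Mbound}
|M|\lesssim|\xi_4|^{1-a}\Big(1+\frac\nu{|\xi_3|}\Big),\qquad\nu=\min(|\xi_2|,|\xi_4|).
\end{equation}
By \eqref{eq:b}, the first sum in \eqref{eq:M} is always $O(|\xi_4|^{1-a})$.

\emph{Case A: $|\xi_4|<10\max(|\xi_2|,|\xi_3|)$.} The nonzero terms of the second sum have $|\xi_j+\xi_4|\geq|\xi_4|/2$. Applying \eqref{eq:b} to each term gives $|M|\lesssim|\xi_4|^{1-a}(1+|\xi_4|/|\xi_3|)$. This implies \eqref{eq:Mbound}, because $|\xi_4|\lesssim|\xi_3|$ or $|\xi_4|\lesssim\nu$.

\emph{Case B: $|\xi_4|\geq10\max(|\xi_2|,|\xi_3|)$.} Now $\nu=|\xi_2|$. Since $|\xi_1+\xi_4|=|\xi_2+\xi_3|\leq|\xi_4|/5$, the term $j=1$ of the second sum vanishes. In the term $j=2$ we have $\xi_4\chi(1+\xi_2/\xi_4)=\xi_4+O(|\xi_2|)$. Hence, by \eqref{eq:b},
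\[
M=\xi_4\big[b(\xi_3,\xi_4+\xi_2)-b(\xi_3,\xi_4)\big]+O\Big(|\xi_4|^{1-a}\Big(1+\frac{|\xi_2|}{|\xi_3|}\Big)\Big).
\]
Every $\zeta$ between $\xi_4$ and $\xi_4+\xi_2$ satisfies $|\zeta|\geq\frac9{10}|\xi_4|\geq9|\xi_3|$. By \eqref{eq:db} the bracket is $O(|\xi_2||\xi_4|^{-a}/|\xi_3|)$, which proves \eqref{eq:Mbound}.

Finally, $\nu$ is the least of the three numbers $|\xi_1|,|\xi_2|,|\xi_4|$, so $\nu\leq N_3$. As $1<a<2$,
\[
|\xi_4|^{1-a}\leq N_4^{1-a}\leq\frac{N_3^{2-a}}{N_4},\qquad
\frac{|\xi_4|^{1-a}\nu}{|\xi_3|}\leq\frac{\nu^{2-a}}{N_4}\leq\frac{N_3^{2-a}}{N_4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Let $W=\|w\|_{C_TH^s}$. If this maximum is attained at $t=0$, there is nothing to prove. Otherwise we shorten the interval so that $W=\|w(T)\|_{H^s}$. Take $y$ from Lemma~\ref{lem:test} with $\hat y_T(\xi)=|\xi|^{2s}\hat w(T,\xi)$. Then $\|y(t)\|_{H^{-s}}\leq W$. Proposition~\ref{prop:Z} applies to \eqref{eq:Fourier} and \eqref{eq:y} and gives
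\begin{equation}\label{eq:Zbounds}
\|u\|_{Z^s}\lesssim(1+R)^2,\qquad\|w\|_{Z^s}+\|y\|_{Z^{-s}}\lesssim(1+R)W.
\end{equation}
Define
\[
E(t)=\sum_{\xi\in\Z_*}\hat w(-\xi)\hat y(\xi),\qquad
B(t)=\sum_{\Gamma_3}b(\xi_2,\xi_3)\,\hat u(\xi_1)\hat w(\xi_2)\hat y(\xi_3).
\]
Thus $E(T)=W^2$ and $|E(0)|\leq\|w(0)\|_{H^s}W$. Uniformly in $t$, the coefficients of $u$ and $w$ decay rapidly and those of $y$ grow at most polynomially, and the same holds for their time derivatives. So we may differentiate termwise and rearrange all the sums below.

Since $\varphi$ is odd, \eqref{eq:Fourier} and \eqref{eq:y} give
\[
E'=-i\sum_{\Gamma_3}\xi_3\big(1-\chi(-\xi_2/\xi_3)\big)\,\hat u(\xi_1)\hat w(\xi_2)\hat y(\xi_3).
\]
On $\Gamma_3$ we have $\Omega=\omega(\xi_2,\xi_3)$. Hence the terms of $B'$ produced by the linear evolution add up to $E'$, and
\[
B'-E'=\sum_{\Gamma_3}b(\xi_2,\xi_3)\big[(\cL\hat u)\,\hat w\,\hat y+\hat u\,(\cL\hat w)\,\hat y+\hat u\,\hat w\,(\cL\hat y)\big],
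\]
with the three factors evaluated at $\xi_1,\xi_2,\xi_3$. Insert \eqref{eq:Fourier} and \eqref{eq:y}, and relabel the frequencies. The three terms become sums over $\Gamma_4$ of $\hat u(\xi_1)\hat u(\xi_2)\hat w(\xi_3)\hat y(\xi_4)$ against the respective multipliers
\[
\tfrac i2(\xi_1+\xi_2)\,b(\xi_3,\xi_4),\quad
i(\xi_2+\xi_3)\,b(\xi_2+\xi_3,\xi_4),\quad
i\xi_4\,\chi\Big(1+\frac{\xi_2}{\xi_4}\Big)b(\xi_3,\xi_2+\xi_4).
\]
Their sum, symmetrized in $\xi_1$ and $\xi_2$, is $\frac i2M$. We arrive at the identity
\[
E(T)-E(0)=B(T)-B(0)-\frac i2\sum_{\Gamma_4}M\int_0^T\hat u(\xi_1)\hat u(\xi_2)\hat w(\xi_3)\hat y(\xi_4)\,dt.
\]
By Lemma~\ref{lem:multiplier}, Proposition~\ref{prop:forms} and \eqref{eq:Zbounds},
\[
W^2\leq\|w(0)\|_{H^s}W+CT^\theta(1+R)^6W^2,
\]
where $C=C(a,s)$. It remains to choose $c$ with $Cc^\theta\leq1/2$.
\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

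\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: higher norms.} Let $u$ be a smooth solution of mean zero on $[0,t]$, $t\leq1$. Then $\partial_xu$ solves \eqref{eq:lin}. Applying Proposition~\ref{prop:lin} on consecutive subintervals, we bound $\|u\|_{C_tH^{s+1}}$ in terms of $\|u\|_{C_tH^s}$ and $\|u(0)\|_{H^{s+1}}$. The proposition also holds with $s$ replaced by $s+1,s+2,\dots$. By induction, for each $k\geq1$, $\|u\|_{C_tH^{s+k}}$ is bounded in terms of $\|u\|_{C_tH^s}$ and $\|u(0)\|_{H^{s+k}}$, uniformly in $t\leq 1$.

\emph{Step 2: the Lipschitz bound.} Let $R>0$ and $T=T(R)=\tau(3R)$. Fix real smooth $u_0,v_0$ of mean zero with $H^s$-norms at most $R$, and let $\mathcal C$ be the convex hull of $\{0,u_0,v_0\}$. Call $t\in[0,T]$ \emph{good} if for every $f\in\mathcal C$ the smooth solution $Sf$ with datum $f$ exists on $[0,t]$ and $\|Sf\|_{C_tH^s}\leq3R$. Clearly $0$ is good. By Step~1, for good $t$ the solutions $Sf$ are bounded in every $C_tH^k$, uniformly in $f\in\mathcal C$ and in $t$. We claim that for good $t$,
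\begin{equation}\label{eq:LipC}
\|Sf-Sg\|_{C_tH^s}\leq2\|f-g\|_{H^s}\qquad(f,g\in\mathcal C).
\end{equation}

Put $u^\lambda=S(g+\lambda(f-g))$ for $0\leq\lambda\leq1$, and fix $\lambda$. For $\mu\neq\lambda$ the quotient $w^\mu=(u^\mu-u^\lambda)/(\mu-\lambda)$ solves
\[
\partial_tw^\mu+\partial_xD_x^aw^\mu=\partial_x\Big(\frac{u^\mu+u^\lambda}2\,w^\mu\Big),\qquad w^\mu(0)=f-g.
\]
By \eqref{eq:classical} and the equation, $w^\mu$ and $\partial_tw^\mu$ are bounded in every $C_tH^k$. In particular $u^\mu\to u^\lambda$ in these spaces as $\mu\to\lambda$. By the Arzel\`a-Ascoli theorem, any sequence $\mu\to\lambda$ has a subsequence along which $w^\mu$ converges in every $C_tH^k$. The limit solves \eqref{eq:lin} with $u=u^\lambda$ and datum $f-g$. Proposition~\ref{prop:lin} therefore gives
\[
\limsup_{\mu\to\lambda}\frac{\|u^\mu-u^\lambda\|_{C_tH^s}}{|\mu-\lambda|}\leq2\|f-g\|_{H^s}.
\]
As this holds at every $\lambda\in[0,1]$, \eqref{eq:LipC} follows.

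\emph{Step 3: the time of existence.} Taking $g=0$ in \eqref{eq:LipC} improves the bound at a good time $t$ to $\|Sf\|_{C_tH^s}\leq2R$. By the uniform bounds on higher norms and Proposition~\ref{prop:classical}, all $Sf$ extend to $[0,t+\delta]$ with $\|\partial_tSf\|_{H^s}\leq C_1$ there. Here $\delta$ and $C_1$ may depend on $\mathcal C$ and $R$, but not on $f$ or $t$. Hence $\min(T,t+\delta,t+R/C_1)$ is good. After finitely many steps we find that $T$ is good.

This proves \eqref{eq:Lip} for smooth data of mean zero. By density, $S$ extends to a Lipschitz map from $\{f\in H^s:\hat f(0)=0,\ \|f\|_{H^s}\leq R\}$ to $C_TH^s$. Since $s\geq0$, we can pass to the limit in $u^2$, so the extension solves \eqref{eq:main} in the sense of distributions.

\emph{Step 4: general data and global existence.} Write $u_0=m+f$, where $m\in\R$ and $f$ has mean zero. Then $\|f\|_{H^s}\leq\|u_0\|_{H^s}$, and for smooth data the solution is
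\[
u(t,x)=m+(Sf)(t,x+mt).
\]
Translations form a strongly continuous group of isometries of $H^s$. So this formula defines a continuous map from $\{\|u_0\|_{H^s}\leq R\}$ to $C_TH^s$, and \eqref{eq:Lip} holds when $m$ is fixed.

If $a>3/2$, we may take $s=0$. The $L^2$-norm is conserved for smooth solutions, and hence for their limits. The local result can thus be iterated with a fixed time step, which gives existence and continuous dependence on every interval $[0,T']$. Negative times follow from the symmetry $u(t,x)\mapsto u(-t,-x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFS} L.~Abdelouhab, J.~L. Bona, M.~Felland and J.-C. Saut, \emph{Nonlocal models for nonlinear, dispersive waves}, Phys. D \textbf{40} (1989), 360--392.

\bibitem{AiLiu} A.~Ai and G.~Liu, \emph{The dispersion generalized Benjamin-Ono equation}, arXiv:2407.01472.

\bibitem{BIT} A.~V. Babin, A.~A. Ilyin and E.~S. Titi, \emph{On the regularization mechanism for the periodic Korteweg-de Vries equation}, Comm. Pure Appl. Math. \textbf{64} (2011), 591--648.

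\bibitem{BonaSmith} J.~L. Bona and R.~Smith, \emph{The initial-value problem for the Korteweg-de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 555--601.

\bibitem{Bourgain} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV-equation}, Geom. Funct. Anal. \textbf{3} (1993), 209--262.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$}, J. Amer. Math. Soc. \textbf{16} (2003), 705--749.

\bibitem{GKT} P.~G\'erard, T.~Kappeler and P.~Topalov, \emph{Sharp well-posedness results of the Benjamin-Ono equation in $H^s(\T,\R)$ and qualitative properties of its solutions}, Acta Math. \textbf{231} (2023), 31--88.

\bibitem{Herr} S.~Herr, \emph{A note on bilinear estimates and regularity of flow maps for nonlinear dispersive equations}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2881--2886.

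\bibitem{HIKK} S.~Herr, A.~D. Ionescu, C.~E. Kenig and H.~Koch, \emph{A para-differential renormalization technique for nonlinear dispersive equations}, Comm. Partial Differential Equations \textbf{35} (2010), 1827--1875.

\bibitem{IfrimTataru} M.~Ifrim and D.~Tataru, \emph{Well-posedness and dispersive decay of small data solutions for the Benjamin-Ono equation}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 297--335.

\bibitem{KappelerTopalov} T.~Kappeler and P.~Topalov, \emph{Global wellposedness of KdV in $H^{-1}(\T,\R)$}, Duke Math. J. \textbf{135} (2006), 327--360.

\bibitem{KochTzvetkov} H.~Koch and N.~Tzvetkov, \emph{On the local well-posedness of the Benjamin-Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003), no.~26, 1449--1464.

\bibitem{Molinet} L.~Molinet, \emph{Global well-posedness in $L^2$ for the periodic Benjamin-Ono equation}, Amer. J. Math. \textbf{130} (2008), 635--683.

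\bibitem{MolinetTanaka} L.~Molinet and T.~Tanaka, \emph{Refined bilinear Strichartz estimates with application to the well-posedness of periodic generalized KdV type equations}, J. Hyperbolic Differ. Equ. \textbf{22} (2025), 225--260.

\bibitem{MolinetVento} L.~Molinet and S.~Vento, \emph{Improvement of the energy method for strongly nonresonant dispersive equations and applications}, Anal. PDE \textbf{8} (2015), 1455--1495.

\bibitem{MolinetZhu} L.~Molinet and W.~Zhu, \emph{$L^2(\R)$-unconditional well-posedness for low dispersion fractional KdV equations}, arXiv:2604.20405.

\bibitem{Schippa} R.~Schippa, \emph{Local and global well-posedness of dispersion generalized Benjamin-Ono equations on the circle}, arXiv:1906.01956.

\bibitem{Shatah} J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{Shin} W.~Shin, \emph{Nonlinear smoothing for the periodic dispersion generalized Benjamin-Ono equations with polynomial nonlinearity}, arXiv:2410.13151.

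\end{thebibliography}

\end{document}
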